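\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Good orbital integrals and Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E35, 22E50, 14E18}
\keywords{Orbital integrals, local constancy, transfer factors, jet schemes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathfrak{O}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\gF}{\mathfrak{g}}
\newcommand{\hF}{\mathfrak{h}}
\newcommand{\tF}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\syp}{\mathfrak{sp}}
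\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hs}{hs}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Cunningham and Hales proved that the $\kappa$-orbital integrals of
restricted elements in symplectic and orthogonal Lie algebras count
points on effectively computable varieties that do not depend on the
local field. This paper gives an elementary proof of their theorem. It
uses no motivic integration, quantifier elimination or resolution of
singularities. The varieties are explicit strata of one jet scheme,
together with double covers of these strata. Local constancy comes from
the vanishing of one oscillatory integral, and independence of the field
comes from Hensel's lemma in one variable.
\end{abstract}

\maketitle

\section*{Introduction}

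An orbital integral on a $p$-adic Lie algebra is governed by geometry
over the residue field. Cunningham and Hales gave this principle a
uniform meaning for split symplectic and orthogonal Lie algebras. Their
main result \cite[Theorem~2.9]{CH} concerns the \emph{restricted}
elements of a given slope. It expresses the $\kappa$-orbital integral of
the unit element as a combination of point counts, on varieties that
serve at once for all local fields of large residual characteristic.

Their proof first establishes local constancy, by Fourier analysis on
Moy--Prasad quotients and parabolic descent. It then appeals to the
definability of the transfer factor \cite{GH}. Finally it adapts
arithmetic motivic integration \cite{DL} to families, which involves
quantifier elimination, embedded resolution and Galois stratification.

Today one would replace the last step with the theory of Cluckers and
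Loeser \cite{CL}, which is applied to orbital integrals in \cite{CHL}
and surveyed in \cite{Cl}. That theory rests on cell decomposition.
Waldspurger \cite{W2} compares the two characteristics without logic, in
a long argument based on buildings. In equal characteristic, Goresky,
Kottwitz and MacPherson \cite{GKM} pave the relevant affine Springer
fibers by bundles over Hessenberg varieties. All of these works go well
beyond the classical algebras. Our aim is to show that the theorem of
\cite{CH} needs none of their machinery.

The theorem is restated below as Theorem~\ref{thm:main}, including its
assertions of local constancy and effectivity. The proof has three
steps.
\begin{enumerate}
\item The $\kappa$-orbital integral is the density of a signed measure
on the space of characteristic polynomials. On each equivalence class,
the nontrivial Fourier coefficients of this density vanish, so the
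density is constant there (Theorem~\ref{thm:vanish} and
Proposition~\ref{prop:density}).
\item The sign of the transfer factor is a product of two Hasse
invariants. It is therefore the quadratic character of a monomial in the
leading coefficients of explicit minors (Section~\ref{sec:hasse}).
\item Given finitely many polynomials, the digits of a $p$-adic
expansion can be chosen so that no carrying occurs when those
polynomials are evaluated (Lemma~\ref{lem:lift}). This turns the
integral into a sum over the points of a jet scheme.
\end{enumerate}

Beyond textbook material, we quote three results, each stated where it
is used. They are the basic geometry of the space of norms on a vector
space, Milnor's formula for the Hasse invariant of a trace form, and
Waldspurger's formula for the transfer factor, which is also the
starting point in \cite{CH}. No result of \cite{CH} or \cite{GH} enters
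the proof. We establish local constancy only for the integrals in the
main theorem; \cite[\S1]{CH} treats more groups and more test functions.

Several ideas are borrowed. Orbital integrals are treated as densities
on the adjoint quotient in \cite{FLN}. The first step rests on the fact
that a semi-simple leading term cannot be nilpotent, as do
\cite[\S1.5]{CH} and \cite[\S1.5]{GKM}. Our use of a nearest norm, which
takes the place of descent, is modeled on Kempf's optimal cocharacters
\cite{Ke}. The link between endoscopic signs and Hasse invariants is
familiar; see for instance \cite{KP}. The third step is a statement of
Ax--Kochen type (compare \cite{D}), and the equality of point counts
that it implies is known \cite{AA}. Its induction on the variables, by
means of derivatives and Sylvester matrices, comes from Cohen \cite{Coh}
and Collins \cite{Col}. We do not know of an earlier use of that
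induction to choose digits.

\tableofcontents

\section{An Oscillatory Integral}

\subsection{Preliminary remarks}

Let $F$ be a non-archimedean local field, of either characteristic, with
integers $\OO$, uniformizer $\varpi$ and residue field $\Fq$ of
characteristic $p$. On $\bar F$ we write $|x|=q^{-\ord x}$, with
$\ord\varpi=1$. The \emph{leading coefficient} of $x\in F^\times$ is the
residue of $x/\varpi^{\ord x}$. Orders and leading coefficients in
$\Fq[t]$ are $t$-adic. A \emph{principal unit} is an element $x$ with
$|x-1|<1$.

Let $J$ be a symmetric or skew-symmetric antidiagonal $d\times d$ matrix
that is invertible over $\ZZ[1/2]$. Put $V=F^d$ and
$\langle v,w\rangle={}^tvJw$, and write $Z^\dagger$ for the adjoint of
an endomorphism $Z$. Let $G$ be the special orthogonal or symplectic
group of $J$. Its Lie algebra $\gF=\{Z\mid Z^\dagger=-Z\}$ has rank
$c=\lfloor d/2\rfloor\ge1$. We assume throughout that $p>d$.

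For $X\in\gF$ set
\[
P_X(\lambda)=\det(\lambda-X)/\lambda^{d-2c},\qquad
\tau_j(X)=\frac{\tr X^{2j}}{2j}\quad(1\le j\le c).
\]
The polynomial $P_X$ is even and monic of degree $2c$. In the even
orthogonal case, $\pf(X)$ is the pfaffian of $JX$, multiplied by a fixed
unit of $\ZZ[1/2]$ so that $P_X(0)=(-1)^c\pf(X)^2$.

Fix a rational number $r=\ell/n\ge0$ in lowest terms. Put $\rho=q^{-r}$
and fix an $n$th root $\varpi^r$ of $\varpi^\ell$. The roots of a monic
polynomial $P=\sum a_j\lambda^{m-j}\in F[\lambda]$ have absolute value
at most $\rho$ if and only if $|a_j|\le\rho^j$ for all $j$. In that case
its \emph{reduction} $\bar P\in\Fq[\lambda]$ is the residue of
$\varpi^{-rm}P(\varpi^r\lambda)$. Only the $a_j$ with $rj\in\ZZ$
contribute to it.

\begin{definition}
An element $X\in\gF(F)$ is \emph{restricted} of slope $r$ if the $2c$
roots of $P_X$, and their pairwise differences, have absolute value
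$\rho$. We write $\gF(r)$ for the set of such elements.
\end{definition}

This agrees with \cite[Definition~2.4]{CH}, tameness being automatic for
$p>d$. A separable even polynomial does not vanish at $0$, so $X$ is
restricted exactly when $\bar P_X$ is defined and separable.

\begin{lemma}\label{lem:max}
Let $X\in\gF(r)$ and $f=\sum_{j<2c}z_j\lambda^j\in F[\lambda]$. The
maximum of $|f|$ on the roots of $P_X$ is $\max_j|z_j|\rho^j$.
\end{lemma}

\begin{proof}
After rescaling, this says that a nonzero polynomial of degree less than
$2c$ does not vanish at all $2c$ roots of $\bar P_X$.
\end{proof}

\subsection{Norms}

A basis $(v_i)$ of $V$ is \emph{orthogonal} for an ultrametric norm
$\nu$ if $\nu(\sum x_iv_i)=\max|x_i|\nu(v_i)$. In such a basis the
operator norm is
\begin{equation}\label{eqn:opnorm}
\|Z\|_\nu=\max_{i,j}|Z_{ij}|\,\nu(v_i)/\nu(v_j).
\end{equation}
The weights $\nu(v_i)/\nu(v_j)$ cancel in each term of a principal minor
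of $Z$. In particular $|\tr Z|\le\|Z\|_\nu$.

We use the following standard facts \cite{GI,BT,Pa}. Any two norms
$\nu,\nu'$ have a common orthogonal basis. The formula
$\dist(\nu,\nu')^2=\sum_i\log^2(\nu(v_i)/\nu'(v_i))$ defines a complete
CAT(0) metric on the set of norms. Along the geodesic from $\nu$ to
$\nu'$, that basis stays orthogonal and the logarithms of the norms of
its vectors vary linearly. In a complete CAT(0) space, the distance to a
given point is a convex function, and it has a unique minimum on each
nonempty closed convex set \cite[Chapter~II.2]{BH}.

The dual of $\nu$ is $\nu^*(v)=\sup_{w\neq0}|\langle w,v\rangle|/\nu(w)$.
The basis dual to $(v_i)$ is orthogonal for $\nu^*$, with norms
$\nu(v_i)^{-1}$. Thus duality is an isometric involution, and
$\|Z^\dagger\|_{\nu^*}=\|Z\|_\nu$. The maximum norm $\nu_0$ on $F^d$ is
self-dual.

For $X\in\gF(r)$, let $C_X$ be the set of norms with $\|X\|_\nu\le\rho$.
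By \eqref{eqn:opnorm}, $\log\|X\|_\nu$ is continuous and convex in
$\nu$, so $C_X$ is closed and convex. By the Cayley--Hamilton theorem it
contains the norm $\max_{0\le j<d}\rho^{-j}\nu_0(X^jv)$.

\begin{definition}
Let $\nu_X$ be the point of $C_X$ closest to $\nu_0$. An element
$X'\in\gF(F)$ is \emph{near} $X$ if $\|X'-X\|_{\nu_X}<\rho$.
\end{definition}

Duality preserves $C_X$ and fixes $\nu_0$. Hence \emph{$\nu_X$ is
self-dual}.

\begin{lemma}\label{lem:near}
Let $X'$ be near $X\in\gF(r)$. Then $X'\in\gF(r)$,
$\bar P_{X'}=\bar P_X$ and $\nu_{X'}=\nu_X$. In the even orthogonal
case, $\pf(X')/\pf(X)$ is a principal unit.
\end{lemma}

\begin{proof}
Put $Z=X'-X$. In a basis orthogonal for $\nu_X$, corresponding principal
$j\times j$ minors of $X$ and $X'$ differ by less than $\rho^j$. Hence
$\bar P_{X'}=\bar P_X$, and $X'$ is restricted. For an indeterminate
$z$, the same estimate gives $\det(X+zZ)/\det X\in1+\varpi\OO[z]$ in the
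even orthogonal case. The square root $\pf(X+zZ)/\pf(X)$ of this
polynomial has constant term $1$, so it also lies in $1+\varpi\OO[z]$.
Now set $z=1$.

We have $\|Z\|_\nu<\rho$ for all $\nu$ in a neighborhood of $\nu_X$. In
that neighborhood $C_X$ and $C_{X'}$ coincide. So $\nu_X$ is a local
minimum on $C_{X'}$ of the distance to $\nu_0$, and by convexity it is
the global minimum.
\end{proof}

\subsection{Vanishing}

Let $\psi$ be a character of $F$ that is trivial on $\varpi\OO$ and
nontrivial on $\OO$. Let $dX$ be the Haar measure on $\gF(F)$ giving
$\gF(\OO)$ volume $1$.

\begin{theorem}\label{thm:vanish}
Let $f$ be a function on $\gF(r)$ such that $f(X')=f(X)$ whenever $X'$
is near $X$. Let $\xi\in F^c$, and suppose that
$\theta=\max_j|\xi_j|\rho^{2j}$ is greater than $1$. Then
\[
\int_{\gF(r)\cap\gF(\OO)}f(X)\,\psi(\xi\cdot\tau(X))\,dX=0.
\]
\end{theorem}

\begin{proof}
The domain is compact. For $X$ in the domain, consider the lattice
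\[
L_X=\{Z\in\gF(\OO)\mid\|Z\|_{\nu_X}\le\rho/\theta\}.
\]
By Lemma~\ref{lem:near}, every $X'\in X+L_X$ lies in the domain and has
$L_{X'}=L_X$. So these cosets partition the domain, and $f$ is constant
on each. Fix one of them, and put $\nu=\nu_X$ and
$W=\sum_j\xi_jX^{2j-1}\in\gF(F)$.

For $Z\in L_X$, a word of length $2j$ in $X$ and $Z$ that contains $Z$
at least twice has norm at most $\rho^{2j}\theta^{-2}$. Since
$|\xi_j|\rho^{2j}\theta^{-2}<1$, we get
\[
\psi(\xi\cdot\tau(X+Z))=\psi(\xi\cdot\tau(X))\,\psi(\tr WZ).
\]
It is enough to find $Z\in L_X$ with $\tr WZ=1$. The last factor is then
a nontrivial character of the $\OO$-module $L_X$, and its integral is
zero.

Put $\omega=\theta/\rho$, so that $\|W\|_\nu\le\omega$ and $\omega>1$.
Write $W$ in a basis $(v_i)$ that is orthogonal for $\nu$ and $\nu_0$,
scaled so that $\nu_0(v_i)=1$. By Lemma~\ref{lem:max}, the largest
eigenvalues of $W$ have absolute value $\omega$. If there are $m$ of
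them, then the sum of the principal $m\times m$ minors of $W$ has
absolute value $\omega^m$. Hence some term $\prod_iW_{i,\pi(i)}$ of such
a minor has absolute value at least $\omega^m$. The weights cancel in
this product, so each of its factors $W_{ij}$ satisfies
\[
|W_{ij}|\,\nu(v_i)/\nu(v_j)=\omega.
\]
At least one of these factors also satisfies $|W_{ij}|\ge1$. For that
factor, let $Z_0$ be the matrix whose only nonzero entry is
$W_{ij}^{-1}$, in position $(j,i)$. Then
\[
\|Z_0\|_{\nu_0}\le1,\qquad\|Z_0\|_\nu=\rho/\theta,\qquad\tr WZ_0=1.
\]
Both norms are self-dual, so $Z=(Z_0-Z_0^\dagger)/2$ lies in $L_X$.
Since $W^\dagger=-W$, we have $\tr WZ=1$.
\end{proof}

\section{Statement of Results}

\subsection{Lie algebras and parameters}

As in \cite[Definition~2.2]{CH}, let $(\gF,\hF)$ be one of the following
pairs, where $a+b=c$ and $\so(2)$ is excluded:
\[
\begin{array}{ll}
\gF=\so(2c+1),&\hF=\so(2a+1)\oplus\so(2b+1);\\
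\gF=\syp(2c),&\hF=\syp(2a)\oplus\so(2b);\\
\gF=\so(2c),&\hF=\so(2a)\oplus\so(2b).
\end{array}
\]
Put $\delta_G=\dim\gF-c$ and $\delta_H=\dim\hF-c$. An element
$X\in\gF(F)$ is an \emph{image} of $Y=(Y_1,Y_2)\in\hF(F)$ if
$P_X=P_{Y_1}P_{Y_2}$ and, when $\gF$ is even orthogonal,
$\pf(X)=\pf(Y_1)\pf(Y_2)$. Any other sign convention here can be
absorbed into the definition of $\pf$. From now on, conditions on
$\pf(X)$ are to be ignored unless $\gF$ is even orthogonal.

Let $\alpha_1,\dots,\alpha_c$ be the basic invariants of $\hF$, of
degrees $d_1,\dots,d_c$. They are the coefficients of the even powers of
$\lambda$ in $P_{Y_1}$ and $P_{Y_2}$ below the top degree, except that
the pfaffian replaces the constant term in an even orthogonal factor.
Take a variable $y_j$ for each $j$ with $rd_j\in\ZZ$, and substitute
\[
\alpha_j=\begin{cases}y_jt^{rd_j}&\text{if }rd_j\in\ZZ,\\
0&\text{otherwise.}\end{cases}
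\]
This turns $P_{Y_i}$ into a polynomial
$P_i^{y,t}\in\ZZ[y,t][\lambda]$, and it turns $\pf(Y_1)\pf(Y_2)$ into an
element $\pf^{y,t}\in\ZZ[y,t]$.

\begin{definition}
Let $S=S_{\gF,\hF,r}$ be the open subset of the affine space over
$\ZZ[1/2]$ with coordinates $y_j$ on which the discriminant of
$P_1^{y,1}P_2^{y,1}$ is invertible.
\end{definition}

The images of $Y$ are restricted of slope $r$ if and only if
$\ord\alpha_j(Y)\ge rd_j$ for all $j$ and the residues of
$\alpha_j(Y)/\varpi^{rd_j}$, for $rd_j\in\ZZ$, form a point $y=\mu(Y)$
of $S(\Fq)$. In that case $\bar P_{Y_i}=P_i^{y,1}$. Every point of
$S(\Fq)$ occurs, since the Kostant section shows that
$(\alpha_j):\hF(F)\to F^c$ is onto. The fibers of $\mu$ are the
equivalence classes of \cite[Definition~2.5]{CH}.

\begin{remark}
Thus $S$ is the parameter space of \cite{CH}. The $r$-reduction $R$ used
there is given by $\bar P(\lambda)=R(\lambda^n)$. In comparison with the
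description in \cite[\S4.2]{CH}, we require $R(0)\neq0$ in every case,
we let the sign in the pfaffian relation depend on the rank, and our $S$
is empty when a pfaffian would need to have fractional order. These
conventions are forced if $S$ is to classify equivalence classes, which
is its defining property in \cite[Theorem~2.6]{CH}.
\end{remark}

For $y\in S(\Fq)$, let $\Omega_y$ be the set of $X\in\gF(r)$ such that
$\bar P_X=P_1^{y,1}P_2^{y,1}$ and $\pf(X)/\varpi^{rc}$ has residue
$\pf^{y,1}$. For $X\in\Omega_y$, sorting the roots by their residues
gives a unique factorization
\begin{equation}\label{eqn:factor}
P_X=P_1P_2,\qquad\bar P_i=P_i^{y,1},
\end{equation}
into even monic polynomials over $F$. If $X$ is an image of $Y$ and
$\mu(Y)=y$, then $X\in\Omega_y$ and $P_i=P_{Y_i}$.

\subsection{Orbital integrals}\label{sec:orbital}

Put $e=1$ if $\gF$ is symplectic and $e=0$ otherwise. For
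$X\in\Omega_y$, the form $\beta(v,w)=\langle v,X^ew\rangle$ is
symmetric. Let $\lambda$ be a root of an even irreducible factor $f$ of
$P_X$. Then $F(\lambda)/F(\lambda^2)$ is a quadratic extension. Write
$x\mapsto\bar x$ for its automorphism, and $\sgn_\lambda$ for the
character of $F(\lambda^2)^\times$ whose kernel is the group of norms.

Let $\pi_\lambda$ be the spectral projector of $X$ for $\lambda$. Choose
$v\in V$ with $\pi_\lambda v\neq0$, and set
\[
u_\lambda=\lambda^e\langle v,\pi_\lambda v\rangle.
\]
The component of $v$ in $\ker f(X)$ identifies that space with
$F(\lambda)$, and $\beta$ then becomes
$\tr_{F(\lambda)/F}(u_\lambda\bar xx')$. So $u_\lambda$ lies in
$F(\lambda^2)^\times$, and a change of $v$ multiplies it by a norm.

Waldspurger's formula \cite[Chapter~X]{W1}, also recalled in \cite{GH},
gives the Langlands--Shelstad transfer factor at an image $X$ of $Y$ as
\begin{equation}\label{eqn:transfer}
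\Delta(X,Y)=\rho^{(\delta_G-\delta_H)/2}\,\varepsilon(X),\qquad
\varepsilon(X)=\prod_\lambda
\sgn_\lambda\bigl(\eta\lambda P_X'(\lambda)u_\lambda\bigr).
\end{equation}
The product is over one root of each even irreducible factor of $P_2$.
The constant $\eta\in\ZZ[1/2]^\times$ depends only on $J$ and the
pinning, and its value plays no role. (Waldspurger's parameter $c_i$,
with the degree factor in his trace form absorbed, is
$\lambda^{-e}u_\lambda$. We have simplified the three cases modulo
norms.) As in \cite{CH}, the formula is used in both characteristics. By
\eqref{eqn:factor}, it defines $\varepsilon$ on all of $\Omega_y$.

The $\kappa$-orbital integral of the unit element is
\[
\phi_{\gF,\hF}(Y)=\sum_X\Delta(X,Y)\int_{G(F)/T}
1_{\gF(\OO)}(gXg^{-1})\,\frac{dg}{dt}.
\]
Here $X$ runs over the $G(F)$-classes of images of $Y$, and $T$ is the
centralizer of $X$ in $G(F)$.

Our \emph{basic measures} are as follows. The measure $dg$ corresponds
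to $dX$, so that $\vol G(\OO)=|G(\Fq)|q^{-\dim G}$. The measure $dt$
gives volume $1$ to the group $T_+$ of topologically unipotent elements
of $T$. We also allow the normalization $\vol G(\OO)=1$. On $T$ we also
allow $\vol T_0=1$, where $T_0$ is the maximal compact subgroup, and the
normalization $\vol(T/A_T)=1$ of \cite[\S6.4]{CH}. In the latter, $A_T$
is the split component, with volume $1$ on its maximal compact subgroup.

A variety over $S$ will mean a separated $S$-scheme of finite type. The
following is the theorem of Cunningham and Hales.

\begin{theorem}\label{thm:main}
Fix $(\gF,\hF)$, a rational number $r\ge0$, and any of these
normalizations. One can effectively compute an integer $M\ge1$, finitely
many varieties $U_i$ over $S$, rational numbers $b_i$, and a polynomial
$\Pi(x)=x^k\prod_j(x^{k_j}-1)$ with the following property. Let $F$ be
any local field with $p\nmid M$, and let $Y\in\hF(F)$ have restricted
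image of slope $r$. Then
\[
\phi_{\gF,\hF}(Y)=\frac1{\Pi(q)}\sum_ib_i\,|U_{i,y}(\Fq)|,
\qquad y=\mu(Y).
\]
In particular, the integral depends only on $\Fq$ and $y$. For the basic
measures one can take $b_i=\pm1$ and $\Pi(x)=x^k$.
\end{theorem}

The proof is completed in Section~\ref{sec:jets}. We assume from now on
that $S$ is nonempty, as there is otherwise nothing to prove.

\begin{corollary}[{\cite[Corollary~2.12]{CH}}]
For $p$ sufficiently large, the validity of the fundamental lemma at an
element $Y$ with restricted image of slope $r$ depends only on $\Fq$ and
$\mu(Y)$.
\end{corollary}

\begin{proof}
The stable orbital integral on $\hF$ is a product of two integrals, each
of them an instance of Theorem~\ref{thm:main} with $b=0$.
\end{proof}

\section{Transfer Factors}

\subsection{Local constancy of the sign}

\begin{lemma}\label{lem:sign}
Let $X'$ be near $X\in\gF(r)$. Then $X'\in\Omega_y$ if and only if
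$X\in\Omega_y$, and in that case $\varepsilon(X')=\varepsilon(X)$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:near}. By that lemma,
each eigenvalue $\lambda$ of $X$ determines a unique eigenvalue
$\lambda'$ of $X'$ with $|\lambda'-\lambda|<\rho$. This bijection
commutes with negation and with the Galois group, and it respects
\eqref{eqn:factor}. Hence $F(\lambda')=F(\lambda)$ and
$F(\lambda'^2)=F(\lambda^2)$. Let $\lambda$ occur in
\eqref{eqn:transfer}. Then $\lambda'/\lambda$ and
$P'_{X'}(\lambda')/P'_X(\lambda)$ are principal units. Principal units
of $F(\lambda^2)$ are squares, so it remains to show that
$u_{\lambda'}/u_\lambda$ is a principal unit for a suitable $v$.

Extend $\nu=\nu_X$ to the splitting field of $P_X$, by declaring an
orthogonal basis to remain orthogonal. By \eqref{eqn:opnorm}, the
extension does not depend on the basis and preserves operator norms. It
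is Galois invariant and self-dual. We have
\[
\pi_\lambda=\prod_{\zeta\neq\lambda}\frac{X-\zeta}{\lambda-\zeta},
\]
where $\zeta$ runs over the other eigenvalues of $X$. This formula and
its analogue for $X'$ give $\|\pi_\lambda\|_\nu\le1$ and
$\|\pi_{\lambda'}-\pi_\lambda\|_\nu<1$.

Take $v\neq0$ in $\ker f(X)\subset V$, where $f$ is the minimal
polynomial of $\lambda$. Then $v$ is the sum of the Galois conjugates of
$\pi_\lambda v$, one of which is $\pi_{-\lambda}v$. So both of these
vectors have norm $\nu(v)$. Now
$\langle w,\pi_\lambda v\rangle=\langle\pi_{-\lambda}w,\pi_\lambda v\rangle$
and $\nu(\pi_{-\lambda}w)\le\nu(w)$. The supremum that defines
$\nu^*(\pi_\lambda v)$ is therefore attained on the line spanned by
$\pi_{-\lambda}v$. By self-duality,
\[
|\langle v,\pi_\lambda v\rangle|=\nu(v)^2
>|\langle v,(\pi_{\lambda'}-\pi_\lambda)v\rangle|.
\]
Thus the same $v$ may be used for $X'$, and $u_{\lambda'}/u_\lambda$ is
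a principal unit.
\end{proof}

\subsection{Hasse invariants}\label{sec:hasse}

Let $A$ be a symmetric matrix or form over $F$, and diagonalize it with
nonzero entries $x_1,\dots,x_s$. Its Hasse invariant is the product of
Hilbert symbols $\hs(A)=\prod_{i<j}(x_i,x_j)$. The Hasse invariant of an
orthogonal sum is the product of those of the summands, times a sign
that depends only on their discriminants.

We quote the following result of Milnor \cite[Theorem~2.7]{Mi}; see also
\cite{BCM}. \emph{Let $K/K_0$ be a quadratic extension of finite
separable extensions of $F$. For $u\in K_0^\times$, let $\beta_u$ be the
form $\tr_{K/F}(u\bar xx')$ on $K$. Then the discriminant of $\beta_u$
does not depend on $u$, and
$\hs(\beta_u)=\sgn_{K/K_0}(u)\hs(\beta_1)$.}

Given $X\in\gF$ and even monic polynomials $P_1,P_2$ of degrees $2a,2b$,
put $Q=\lambda^{d-2c}P_1$ and define two symmetric matrices:
\begin{equation}\label{eqn:AB}
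\begin{aligned}
A&={}^tQ(X)\,JX^e\,Q(X),\\
B&=\Bigl(\sum_{P_2(\lambda)=0}\eta\lambda\,(P_1P_2)'(\lambda)\,
(-\lambda)^i\lambda^j\Bigr)_{0\le i,j<2b}.
\end{aligned}
\end{equation}
Their entries are polynomials over $\ZZ[1/2]$ in $X$ and the
coefficients of $P_1$ and $P_2$.

\begin{lemma}\label{lem:AB}
Let $X\in\Omega_y$, and take $P_1,P_2$ from \eqref{eqn:factor}. Then
$\varepsilon(X)=\hs(A)\hs(B)$. Each of $A$ and $B$ has rank $2b$ and has
a $2b\times2b$ minor of order at most $2rd^2$.
\end{lemma}

\begin{proof}
We may assume that $b>0$. The operator $Q(X)$ maps $V$ onto
$\ker P_2(X)$, so the nondegenerate part of $A$ is the restriction of
$\beta$ to that space. The matrix $B$ represents the form
$\tr(\eta\lambda P_X'(\lambda)\bar xx')$ on $F[\lambda]/(P_2)$, where
$\bar\lambda=-\lambda$. Decompose both spaces according to the
irreducible factors of $P_2$. A pair of factors exchanged by
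$\lambda\mapsto-\lambda$ contributes the same hyperbolic space to both.
An even factor contributes $\beta_u$, with $u=u_\lambda$ for $A$ and
$u=\eta\lambda P_X'(\lambda)$ for $B$. Milnor's result now gives
$\hs(A)\hs(B)=\varepsilon(X)$.

The matrix $J^{-1}A=\pm X^eQ(X)^2$ has $2b$ nonzero eigenvalues, each of
order $r(e+2d-4b)\le2rd$. Their product is the sum of its principal
minors of size $2b$. This gives the bound for $A$. By Vandermonde's
formula, $\det B$ has order $4bcr+2b(2b-1)r\le2rd^2$.
\end{proof}

Let $\chi$ be the quadratic character of $\Fq^\times$.

\begin{lemma}\label{lem:minors}
Let $A$ be a symmetric matrix over $\OO$ of rank $s\ge1$. Let $o_i$ be
the least order of an $i\times i$ minor, with $o_0=0$, and put
$n_i=o_i-o_{i-1}$ for $1\le i\le s$. Call $i$ a \emph{break} if $i=s$ or
$n_i<n_{i+1}$. For each break $i$, some principal $i\times i$ minor has
order $o_i$. If $z_i$ is the leading coefficient of any such minor, then
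\begin{equation}\label{eqn:monomial}
\hs(A)=\chi\Bigl((-1)^{\sum_{i<j}n_in_j}\,z_s^{\,o_{s-1}}
\prod_{\text{breaks }i<s}z_i^{\,n_{i+1}-n_i}\Bigr).
\end{equation}
This formula involves only minors of order at most $o_s$.
\end{lemma}

\begin{proof}
Since $p$ is odd, $A={}^tCDC$ with $C$ invertible over $\OO$ and $D$
diagonal. By the theory of elementary divisors, we may take the nonzero
entries of $D$ to be $x_1\varpi^{n_1},\dots,x_s\varpi^{n_s}$, in the
first $s$ places, with units $x_i$ and $0\le n_1\le\dots\le n_s$. Let
$i$ be a break and $I_0=\{1,\dots,i\}$. By the Cauchy--Binet formula,
the principal minor of $A$ on a set $I$ of $i$ indices is congruent to
\[
\varpi^{o_i}x_1\cdots x_i\,(\det C_{I_0,I})^2
\pmod{\varpi^{o_i+1}}.
\]
Some $\det C_{I_0,I}$ is a unit. So the required minor exists, and
$\chi(z_i)=\chi(x_1\cdots x_i)$. The tame symbol is
$(x\varpi^m,x'\varpi^{m'})=\chi((-1)^{mm'}x^{m'}x'^{\,m})$, whence
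\[
\hs(A)=\chi\Bigl((-1)^{\sum_{i<j}n_in_j}\prod_ix_i^{\,o_s-n_i}\Bigr).
\]
This is \eqref{eqn:monomial}, because
$o_s-n_i=o_{s-1}+\sum_{i\le j<s}(n_{j+1}-n_j)$.
\end{proof}

\section{Measures}

\subsection{The orbital integral as a density}

Let $\Lambda$ be the lattice of all $\tau\in F^c$ with
$|\tau_j|<\rho^{2j}$ for every $j$, and give $\OO^c$ volume $1$.
Newton's identities express $\tau(X)$ and the coefficients of $P_X$ in
terms of each other, by weighted homogeneous polynomials over $\OO$.
Under this correspondence, the even monic polynomials with reduction
$P_1^{y,1}P_2^{y,1}$ form a coset $\Lambda_y$ of $\Lambda$. The fiber of
$\tau:\Omega_y\to\Lambda_y$ through an image of $Y$ is the set of all
images of $Y$, because the residue of the pfaffian fixes its sign.

Set
\[
\gamma_0=\sum_{j=1}^c\bigl(\lceil(2j-1)r\rceil-1\bigr),\qquad
\gamma=\gamma_0+r(\delta_G+\delta_H)/2-2rc^2.
\]
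The number $\gamma$ is an integer. Indeed, as $S$ is nonempty, $2ar$ and
$2br$ are integers, and so is $br$ in the symplectic case. Moreover $2c$
divides $\delta_G$, and $(\delta_G-\delta_H)/2$ is $2ab+b$ in the
symplectic case and $2ab$ otherwise.

\begin{proposition}\label{prop:density}
Use the basic measures, and let $\mu(Y)=y$. For every nonempty open
subset $\Sigma$ of $\Lambda_y$,
\[
\phi_{\gF,\hF}(Y)=\frac{q^\gamma}{\vol\Sigma}
\int_{\Omega_y\cap\gF(\OO)\cap\tau^{-1}(\Sigma)}\varepsilon(X)\,dX.
\]
\end{proposition}

\begin{proof}
Let $X\in\Omega_y$, and let $\pm\lambda_1,\dots,\pm\lambda_c$ be the
roots of $P_X$. Write the elements of its centralizer $\tF$ in $\gF(F)$
as $Z=\sum_{j=1}^cz_jX^{2j-1}$. By Lemma~\ref{lem:max}, $Z$ is
topologically nilpotent exactly when $\ord z_j>-(2j-1)r$ for all $j$.
This set has $dz$-volume $q^{\gamma_0}$. The Cayley transform
$(1+Z/2)(1-Z/2)^{-1}$ maps it bijectively onto $T_+$, with unit
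Jacobian. So $dt$ corresponds to $q^{-\gamma_0}dz$.

On $\tF$, the differential of $\tau$ at $X$ has matrix
$(\tr X^{2i+2j-2})_{i,j}$. Its determinant is
\[
2^c\prod_i\lambda_i^2\prod_{i<j}(\lambda_i^2-\lambda_j^2)^2,
\]
of absolute value $\rho^{2c^2}$. In particular $\tau$ is a submersion on
$\Omega_y$. The conjugation map $G(F)/T\times\tF\to\gF(F)$ has Jacobian
of absolute value $\rho^{\delta_G}$ at $X$. Hence, on the orbit of $X$,
the fiber measure $dX/d\tau$ equals
$\rho^{\delta_G-2c^2}q^{-\gamma_0}\,dg/dt$.

The set $\Omega_y\cap\gF(\OO)$ is compact and open, and $\varepsilon$ is
locally constant on it. The image under $\tau$ of the measure
$\varepsilon\,dX$ on this set therefore has a locally constant density
$\Psi$ on $\Lambda_y$, given by integration over the fibers. By the
preceding computation and \eqref{eqn:transfer},
\[
\Psi(\tau(X))=q^{-\gamma}\phi_{\gF,\hF}(Y)
\quad\text{if $X$ is an image of $Y$.}
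\]

It remains to show that $\Psi$ is constant. Every character of $\Lambda$
has the form $\psi(\xi\cdot\tau)$, and it is trivial if
$\max|\xi_j|\rho^{2j}\le1$. By Lemma~\ref{lem:sign}, we may apply
Theorem~\ref{thm:vanish} to $\varepsilon$, extended by zero from
$\Omega_y$ to $\gF(r)$. It shows that all nontrivial Fourier
coefficients of $\Psi$ on $\Lambda_y$ vanish.
\end{proof}

\subsection{Other normalizations}

\begin{lemma}\label{lem:normal}
If Theorem~\ref{thm:main} holds for the basic measures, then it holds
for the other normalizations of Section~\ref{sec:orbital}.
\end{lemma}

\begin{proof}
Changing $dg$ divides the integral by
$|G(\Fq)|q^{-\dim G}=\prod(1-q^{-k_j})$, where the $k_j$ are the degrees
of $G$. This is absorbed into $\Pi$ and an affine space factor in the
$U_i$. Changing $dt$ multiplies the integral by $[T_0:T_+]$ or by
$[T_0:T_+][T:T_0A_T]$. Fiber products over $S$ multiply point counts. So
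it suffices to write each index as a rational combination of point
counts.

We have $T=\{z\in E\mid z\bar z=1\}$, where $E=F[\lambda]/(P_X)$ and
$\bar\lambda=-\lambda$. Write $P_1^{y,1}P_2^{y,1}=R(\lambda^n)$. By
Lemma~\ref{lem:max}, the product of the residue fields of $E$ is
$E_y=\Fq[x]/(R)$, where $x$ is the class of $\lambda^n/\varpi^\ell$ and
$\bar x=(-1)^nx$. A principal unit has a unique principal square root,
so reduction identifies $T_0/T_+$ with $\{z\in E_y\mid z\bar z=1\}$. In
the basis of powers of $x$, this equation defines a variety over $S$.

The ramification index of each field factor of $E$ is a multiple of $n$,
and it equals $n$ because $\dim E=n\dim E_y$. Hence $[T:T_0A_T]=n^s$,
where $s\le c$ is the number of pairs of factors exchanged by the
involution. The equations $z^2=z$ and $z\bar z=0$ have $3^s$ solutions
in $E_y$. By Lagrange interpolation, $n^s$ is a fixed rational
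polynomial in $3^s$ for $0\le s\le c$.
\end{proof}

\section{Construction of Varieties}

\subsection{A choice of digits}

\begin{lemma}\label{lem:lift}
Let $\mathcal F$ be a finite subset of $\ZZ[x_1,\dots,x_m]$. One can
compute an integer $M\ge1$ such that, whenever $p\nmid M$, the reduction
map $\OO^m\to\Fq^m$ has a section $x\mapsto\dot x$ with these
properties.
\begin{enumerate}
\item The coordinate $\dot x_i$ depends only on $x_1,\dots,x_i$.
\item If $f\in\mathcal F$ and $f(x)=0$, then $f(\dot x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$, let $M$ be the product of the
absolute values of the nonzero members of $\mathcal F$.

For $m>0$, regard the members of $\mathcal F$ as polynomials in $z=x_m$,
and enlarge $\mathcal F$ so that it is closed under
$\partial/\partial z$. A \emph{truncation} of a polynomial is obtained
by dropping its terms above some degree. Let
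$\mathcal F'\subset\ZZ[x_1,\dots,x_{m-1}]$ consist of the coefficients
of the members of $\mathcal F$, and of all minors of the Sylvester
matrices of pairs of their truncations. Apply the inductive hypothesis
to $\mathcal F'$. Multiply the resulting integer by the factorial of the
largest degree in $z$ to obtain $M$.

Fix $x_1,\dots,x_{m-1}$ and substitute their lifts. Each
$f\in\mathcal F$ becomes an element of $\OO[z]$, with residue
$\tilde f\in\Fq[z]$. Each member of $\mathcal F'$ becomes zero or a
unit. So either $f=0$, or the coefficient of highest degree in $f$ is a
unit. If $f,g\in\mathcal F$ are nonzero, their Sylvester matrix has the
same rank over $F$ as over $\Fq$. Its corank is the degree of the
greatest common divisor. The monic greatest common divisor $h$ of $f$
and $g$ divides both in $\OO[z]$, by Gauss's lemma. Comparing degrees,
we find
\begin{equation}\label{eqn:gcd}
\tilde h=\gcd(\tilde f,\tilde g).
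\end{equation}

Now let $x_m\in\Fq$. If it is not a root of any nonzero $\tilde f$, lift
it arbitrarily. Otherwise it is a simple root of some $\tilde f$,
because $\mathcal F$ is closed under differentiation and $p$ exceeds the
degrees. Let $\dot x_m$ be the unique root of this $f$ that lifts $x_m$,
given by Hensel's lemma. Suppose that $g\in\mathcal F$ is nonzero and
$\tilde g(x_m)=0$. By \eqref{eqn:gcd}, $x_m$ is a simple root of
$\tilde h$, so it lifts to a root of $h$. That root is a root of $f$,
and hence equals $\dot x_m$. Therefore $g(\dot x_m)=0$.
\end{proof}

\begin{corollary}\label{cor:digits}
Let $N\ge1$, and let finitely many polynomials $f(y,x,t)$ over
$\ZZ[1/2]$ be given, where $y$ is a tuple of variables and $x$ is an
$m$-tuple. One can compute $M$ such that the following holds when
$p\nmid M$. For each value of $y$ over $\Fq$, there are a lift $\dot y$
and a bijection $x\mapsto\dot x$, from the vectors in $\Fq[t]^m$ of
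degree less than $N$ to a set of representatives for
$\OO^m/\varpi^N\OO^m$, such that
\[
f(y,x,t)\in\Fq[t]\quad\text{and}\quad f(\dot y,\dot x,\varpi)\in\OO
\]
have the same order for each $f$ and, if nonzero, the same leading
coefficient.
\end{corollary}

\begin{proof}
Write $x=\sum_{i<N}x_it^i$ with vectors of variables $x_i$, and expand
\[
f(y,x,t)=\sum_jf_j(y,x_0,\dots,x_{N-1})\,t^j.
\]
Clear powers of $2$ and apply Lemma~\ref{lem:lift} to all the $f_j$,
with the variables in the order shown. Take $M$ even. By property~(1),
$\dot y$ depends only on $y$. Put $\dot x=\sum\dot x_i\varpi^i$. If two
vectors first differ in the coefficient of $t^i$, then by the same
property their lifts differ modulo $\varpi^{i+1}$. By counting, the
$\dot x$ form a set of representatives. Finally,
\[
f(\dot y,\dot x,\varpi)
=\sum_jf_j(\dot y,\dot x_0,\dots,\dot x_{N-1})\,\varpi^j.
\]
Each coefficient here lifts the corresponding coefficient of $f(y,x,t)$.
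By property~(2), it is zero whenever that coefficient is zero.
\end{proof}

\subsection{Jet schemes}\label{sec:jets}

Put $N=\lfloor3rd^2\rfloor+1$.

\begin{definition}
Let $U$ be the affine variety over $S$ of pairs $(y,X)$, where $y\in S$
and $X=\sum_{i<N}X_it^i$ with $X_i\in\gF$, subject to
\begin{equation}\label{eqn:jets}
P_X\equiv P_1^{y,t}P_2^{y,t}\pmod{t^N},\qquad
\pf(X)\equiv\pf^{y,t}\pmod{t^{rc+1}}.
\end{equation}
\end{definition}

Form the matrices \eqref{eqn:AB} from $X$, $P_1^{y,t}$ and $P_2^{y,t}$.
For each of their minors, record its order in $t$ if this is at most
$2rd^2$, and otherwise record only that the order is larger. There are
finitely many possible records $\sigma$. Each defines a locally closed
subvariety $U_\sigma$ of $U$, by the vanishing and nonvanishing of
coefficients, and these subvarieties partition $U$.

On $U_\sigma$, the leading coefficient of a minor of order at most
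$2rd^2$ is an invertible regular function. For each of the two matrices,
form the argument of $\chi$ in \eqref{eqn:monomial} with $s=2b$, using
the first available principal minor at each break. Let $u_\sigma$ be the
product of these two signed monomials. If $b=0$, or if $\sigma$ does not
supply the minors that the formula requires, put $u_\sigma=1$. Let
$\tilde U_\sigma$ be the double cover $z^2=u_\sigma$ of $U_\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:normal}, we may use the basic measures. Choose a basis
of $\gF$ over $\ZZ[1/2]$. Apply Corollary~\ref{cor:digits} to the
following polynomials in $(y,X,t)$: the minors just considered, the
coefficients in $\lambda$ of $P_X-P_1^{y,t}P_2^{y,t}$, and
$\pf(X)-\pf^{y,t}$. Let $M$ be the resulting integer multiplied by $d!$.

Let $y=\mu(Y)$, let $\dot y$ be its lift, and put
$\dot P_i=P_i^{\dot y,\varpi}$. The reduction of $\dot P_i$ is
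$P_i^{y,1}$. Let $\mathcal D$ be the set of $X\in\gF(\OO)$ that satisfy
\eqref{eqn:jets} with $(\dot y,\varpi)$ in place of $(y,t)$. It is a
union of cosets of $\varpi^N\gF(\OO)$. Since $N>2cr$, Newton's
identities show that
\[
\mathcal D=\Omega_y\cap\gF(\OO)\cap\tau^{-1}(\Sigma)
\]
for a coset $\Sigma\subset\Lambda_y$ of $\varpi^N\OO^c$. By
Proposition~\ref{prop:density},
\begin{equation}\label{eqn:D}
\phi_{\gF,\hF}(Y)=q^{\gamma+Nc}\int_{\mathcal D}\varepsilon(X)\,dX.
\end{equation}

Let $X\in\mathcal D$, with factors $P_1,P_2$ as in \eqref{eqn:factor}. A
root $\lambda$ of $P_i$ is integral, so
$\ord(\dot P_1\dot P_2)(\lambda)\ge N$. It lies at distance less than
$\rho$ from one root $\dot\lambda$ of $\dot P_i$, and at distance $\rho$
from the other $2c-1$ roots of $\dot P_1\dot P_2$. Hence
\[
\ord(\lambda-\dot\lambda)\ge N-(2c-1)r>2rd^2.
\]
It follows that replacing $P_i$ by $\dot P_i$ in \eqref{eqn:AB} changes
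each minor by an element of order greater than $2rd^2$. By
Lemmas~\ref{lem:AB} and~\ref{lem:minors}, $\varepsilon(X)$ is computed
from the orders and leading coefficients of the minors of order at most
$2rd^2$. So it may be computed, by the same formula, from the matrices
formed with $X$, $\dot P_1$ and $\dot P_2$. In particular it depends
only on $X$ modulo $\varpi^N$.

The integral in \eqref{eqn:D} is therefore $q^{-N\dim\gF}$ times the sum
of $\varepsilon$ over the representatives $\dot X$ of
Corollary~\ref{cor:digits} that lie in $\mathcal D$. Here $X$ now
denotes an element of $\gF(\Fq[t])$ of degree less than $N$. By that
corollary, $\dot X\in\mathcal D$ if and only if $(y,X)\in U(\Fq)$. If
$(y,X)$ lies in $U_\sigma$, the corollary also gives
$\varepsilon(\dot X)=\chi(u_\sigma(y,X))$. The cover $\tilde U_\sigma$
has $1+\chi(u_\sigma(y,X))$ rational points above $(y,X)$. We conclude
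that
\begin{equation}\label{eqn:final}
\phi_{\gF,\hF}(Y)=q^{\gamma-N\delta_G}\sum_\sigma
\Bigl(|\tilde U_{\sigma,y}(\Fq)|-|U_{\sigma,y}(\Fq)|\Bigr).
\end{equation}
The exponent is an integer that depends only on $(\gF,\hF,r)$. A
negative power of $q$ is absorbed into $\Pi$, and a positive power into
an affine space factor. The varieties have been given by explicit
equations and inequations, and $M$ is produced by the finite recursion
in Lemma~\ref{lem:lift}. Thus all the data are effectively computable.
\end{proof}

\begin{example}
Take $r=0$. Then $N=1$, $\gamma=-c$ and every $u_\sigma$ equals $1$. The
fiber $U_y$ is a regular semi-simple class in $\gF$ over $\Fq$, with
centralizer a torus $\bar T$. Equation~\eqref{eqn:final} gives
$q^{-\dim G}|G(\Fq)|/|\bar T(\Fq)|$. This is the familiar value
$\vol G(\OO)/\vol T_0$ of the integral at an element with regular
reduction.
\end{example}

\end{document}
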